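\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\I}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\Pet}{\mathbf P}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{Positivity of Hessenberg Schubert Calculus in All Lie Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each matching of a Dynkin diagram determines a regular nilpotent Hessenberg variety; the empty matching gives the Peterson variety. We prove, uniformly in Lie type, that the equivariant cohomology basis dual to the cell closures of such a variety has Graham positive structure constants, and that every invariant subvariety expands positively in the cell closures. We then show that these varieties, the flag manifolds, and their products are the only regular nilpotent Hessenberg varieties with both properties. Positivity of the structure constants alone gives the same list, with one possible addition in each type $C_n$, $n\ge4$.
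\end{abstract}
\maketitle

\section{Introduction}

The Schubert cells of a flag manifold $G/B$ single out a basis of its equivariant cohomology, and Graham \cite{Gra} proved that this basis multiplies with non-negative coefficients. A regular nilpotent Hessenberg variety inherits an affine paving from $G/B$, and with it a basis of the same kind. Goldin, Mihalcea and Singh \cite{GMS} proved positivity of this basis for the Peterson variety, and Goldin \cite[\S7]{Gol} asked whether it holds for all regular nilpotent Hessenberg varieties. In this paper we extend the theorem of \cite{GMS} to a family indexed by the matchings of the Dynkin diagram, and we prove a converse.

Let $G$ be a simply connected complex semisimple group, with opposite Borel subgroups $B,B^-$, Weyl group $W$, positive roots $\Phi^+$ and simple roots $\Delta$. Let $e=\sum_{\alpha\in\Delta}e_\alpha$. A lower ideal $\I$ of the poset $\Phi^+$ determines the \emph{regular nilpotent Hessenberg variety}
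\[
X(\I)=\{gB \mid \Ad(g^{-1})e\in H\},\qquad H=\mathfrak b\oplus\bigoplus_{\gamma\in\I}\g_{-\gamma}.
\]
Thus $X(\Phi^+)=G/B$, and $X(\Delta)$ is the Peterson variety $\Pet$. The torus $S=\C^*$ acts on $X(\I)$ through the sum $2\rho^\vee$ of the positive coroots. All simple roots restrict to the same character $t$ of $S$.

The nonempty sets $Y_w^\circ=X(\I)\cap BwB/B$ form an affine paving. Let $Y_w$ be their closures, let $\{p_w\}$ be the basis of $H^*_S(X(\I))$ dual to $\{[Y_w]\}$, and write
\[
p_u\cdot p_v=\sum_w c_{u,v}^w\,p_w .
\]
We call $X(\I)$ \emph{positive} if every $c_{u,v}^w$ is a non-negative multiple of a power of $t$.

We also use a stronger property. An equivariant homology class is \emph{effective} if it is a non-negative combination of classes $t^k[Z]$, with $Z$ an $S$-stable subvariety. We call $X(\I)$ \emph{strongly positive} if, for every projective $S$-variety $Q$ and every $S$-stable subvariety $Z\subset X(\I)\times Q$, the coefficients in
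\begin{equation}\label{eq:kunneth}
[Z]=\sum_w[Y_w]\times\zeta_w,\qquad \zeta_w\in H_*^S(Q),
\end{equation}
are effective.

A \emph{matching} is a set $M$ of pairwise disjoint edges of the Dynkin diagram, where a multiple bond counts as one edge. Its \emph{matching ideal} is
\[
\I_M=\Delta\cup\{\alpha+\beta\mid\{\alpha,\beta\}\in M\},
\]
and we set $X_M=X(\I_M)$. Our first result is the following.

\begin{thm}[Positivity]\label{thm:pos}
For every $G$ and every matching $M$, the variety $X_M$ is strongly positive. In particular, its structure constants $c_{u,v}^w$ are non-negative multiples of powers of $t$.
\end{thm}

For $M=\emptyset$, the second assertion is the positivity theorem of \cite{GMS}. Positive formulae in that case are due to Harada and Tymoczko \cite{HT}, Drellich \cite{Dre}, Goldin and Gorbutt \cite{GG}, Abe, Horiguchi, Kuwata and Zeng \cite{AHKZ}, and Goldin and Singh \cite{GS}. Gui, Jia, Yu, Zhang and Zhu \cite{GJYZZ} gave one for all Peterson structure constants in all types. When $M$ consists of the first edge of a type $A$ diagram, $X_M$ is the ``334-type'' variety for which Bayegan and Harada \cite{BH} built a basis of restricted Schubert classes. The classes $[Y_w]$ in type $A$ are also discussed in \cite[\S9]{HHMPT}.

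The argument of \cite{GMS} rests on a duality theorem: each $p_w$ is a multiple of a restricted Schubert class. This already fails for one edge in type $A_3$; see Remark~\ref{rem:duality}. We work instead inside each cell closure and degenerate cycles along unipotent groups, a method due to Hirschowitz \cite{Hir} and, equivariantly, to Graham \cite{Gra}. One of the groups we need is only known to act on the open cell. We show that its action extends locally across the boundary, up to the action of a second group, and that this suffices (Proposition~\ref{prop:moving}).

For the converse, we may assume that $\Phi$ is irreducible and $\Delta\subset\I$, since every $X(\I)$ is a product of such varieties. In type $C_n$, $n\ge4$, put
\[
\mathcal C_n=\{\epsilon_i-\epsilon_j\mid i<j\}\cup\{2\epsilon_n\}.
\]

\begin{thm}[Classification]\label{thm:class}
Let $\Phi$ be irreducible and $\Delta\subset\I$. The following are equivalent.
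\begin{enumerate}
\item[(i)] $\I=\Phi^+$, or $\I$ is a matching ideal.
\item[(ii)] $X(\I)$ is strongly positive.
\item[(iii)] $X(\I)$ is positive, and the class of each of its $S$-stable subvarieties is a non-negative combination of the classes $t^k[Y_w]$.
\end{enumerate}
If $\I$ is not one of the ideals $\mathcal C_n$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $X(\I)$ is positive.
\end{enumerate}
\end{thm}

This answers Goldin's question for every ideal in types $A$, $B$, $D$, $E$, $F$ and $G$, and for all ideals but $\mathcal C_n$ in type $C_n$. In type $E_8$, for instance, the positive varieties with $\Delta\subset\I$ are $G/B$ and the $31$ varieties $X_M$. We prove that $X(\mathcal C_n)$ is not strongly positive, but we do not decide whether its structure constants are non-negative.

\emph{Conventions.} We work over $\C$, and (co)homology has rational coefficients. Varieties are irreducible and quasi-projective, and $S$-actions are linearized. Root coordinates are those of Bourbaki.

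\section{Equivariant (Co)Homology}\label{sec:coh}

We use equivariant Borel--Moore homology as in \cite{Gra}. Let $X$ be a projective variety paved by $S$-stable affine cells $Y_w^\circ$. The long exact sequences of the paving give
\[
H_*^S(X\times Q)=\bigoplus_w\,[Y_w]\times H_*^S(Q),
\]
and the coefficient in \eqref{eq:kunneth} is $\zeta_w=\pr_{Q*}(p_w\cap[Z])$. The same decomposition holds for $N\times Q$ when $N\subset X$ is an open union of cells. Restriction to $N\times Q$ preserves the coefficients of the cells in $N$.

If a projective $S$-variety $Y$ has finitely many fixed points, then $\int_Yf=\sum_{u\in Y^S}\varepsilon_u(Y)f(u)$. Here $\varepsilon_u(Y)$ is the equivariant multiplicity, which at a smooth point is the inverse of the product of the tangent weights \cite[\S4]{Bri}.

Call a unipotent group $A$ with an $S$-action \emph{contracted} if the weights of its Lie algebra are positive multiples of $t$. An action of such a group always means an action of $A\rtimes S$.

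\begin{thm}[{\cite[Theorem 3.2]{Gra}}]\label{thm:graham}
Let a contracted group $A$ act on $Y$. The class of any $S$-stable subvariety of $Y$ is a non-negative combination of classes $t^k[Z]$ with $Z$ stable under $A\rtimes S$.
\end{thm}

We also need the relation on which this theorem is based. Let $S$ act on $\A^1\subset\PP^1$ with weight $kt$, so that $[0]=[\infty]+kt[\PP^1]$. If $\mathcal Z\subset\PP^1\times Y$ is an $S$-stable subvariety dominating $\PP^1$, then its scheme-theoretic fibers satisfy
\begin{equation}\label{eq:pencil}
[\mathcal Z_0]=[\mathcal Z_\infty]+kt\,\pr_{Y*}[\mathcal Z]\qquad\text{in }H_*^S(Y).
\end{equation}

\begin{lemma}\label{lem:strong}
The flag manifold is strongly positive, and so is a product of strongly positive varieties. Strong positivity implies condition \textup{(iii)} of Theorem~\ref{thm:class}.
\end{lemma}
\begin{proof}
For $G/B$, apply Theorem~\ref{thm:graham} to the unipotent radical of $B$ acting on the first factor of $G/B\times Q$. For a product, expand one factor at a time. The choice $Q=pt$ gives the assertion on subvarieties. Finally, $c_{u,v}^w=\int_{Y_w}p_up_v$ is the coefficient of $[Y_u]\times[Y_v]$ in the class of the diagonal of $Y_w$ in $X\times X$.
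\end{proof}

\section{Hessenberg Varieties and Peterson Varieties}\label{sec:hess}

\subsection{Cells and fixed points}
For $w\in W$, let $K(w)\subset\Delta$ be its support, and set
\[
x_w=-w^{-1}\rho^\vee,\qquad \Gamma_w=\{\gamma\in\Phi^+\mid\gamma(x_w)=1\}=\Phi^+\cap(-w^{-1}\Delta).
\]
The longest element has $x_{w_0}=\rho^\vee$. By Tymoczko \cite{Tym} and Precup \cite[\S4]{Pre}, $Y_w^\circ$ is nonempty exactly when $\Gamma_w\subset\I$. It is then an affine space of dimension $\#\{\gamma\in\I\mid\gamma(x_w)>0\}$.

The cell $Y_w^\circ$ consists of the points that flow to the fixed point $w$ as $s\to0$ in $S$. Hence an action of a contracted group preserves the cells. We write $\partial Y_w=Y_w\setminus Y_w^\circ$. This set is contained in the union of the cells $Y_v^\circ$ with $v<w$; we never assume that it is itself a union of cells.

For $w\in X_M$, let $M(w)$ be the set of edges of $M$ with both endpoints in $\Gamma_w$.

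\begin{lemma}\label{lem:fixed}
For every $w$, the set $K(w)$ is the union of the supports of the roots in $\Gamma_w$. In $X_M$ we have $\dim Y_w=|K(w)|+|M(w)|$.
\end{lemma}
\begin{proof}
We have $\alpha\notin K(w)$ if and only if $w\varpi_\alpha^\vee$ is dominant, that is, if and only if no negative root in $w^{-1}\Delta$ involves $\alpha$. This is the first claim.

A positive root with $\gamma(x_w)>0$ is supported in $K(w)$. Consider an edge $\{\alpha,\beta\}\in M$ contained in $K(w)$. If $\alpha+\beta\in\Gamma_w$, then exactly one of $\alpha,\beta$ is positive on $x_w$, and the edge contributes $2$ to the dimension. Otherwise $\alpha,\beta\in\Gamma_w$, and it contributes $3$. Each remaining node of $K(w)$ lies in $\Gamma_w$ and contributes $1$.
\end{proof}

\subsection{Subdiagrams}\label{sec:levi}
For $J\subset\Delta$, let $P_J$ be the standard parabolic subgroup, $L_J$ its Levi subgroup, and $\mathfrak n_J$ the nilradical of its Lie algebra. Put $e_J=\sum_{\alpha\in J}e_\alpha$ and $\I_J=\I\cap\Phi_J$. Since $e-e_J\in\mathfrak n_J$, the intersection of $X(\I)$ with $L_JB/B$ is the variety $X(\I_J)$ for $L_J$. It is the union of the cells with $K(w)\subset J$, and it is a product over the connected components of $J$.

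Consequently each of the properties (ii), (iii), (iv) passes from $\I$ to $\I_J$. By Lemma~\ref{lem:fixed}, $X(\I)=X(\I_J)$ for $J=\I\cap\Delta$.

\subsection{Peterson cells}
The cells $\Pet_J^\circ$ of $\Pet$ correspond to the longest elements $w_J\in W_J$. Let $A_J$ be the centralizer of $e_J$ in the unipotent radical of $B\cap L_J$. It is a contracted vector group of dimension $|J|$, and it acts simply transitively on $\Pet_J^\circ$; see \cite{Bal} and \cite[Appendix A]{GMS}.

By \cite[Corollary 3.9]{AFZ} and \cite{DPS}, the closure $\Pet_J$ has the same ordinary homology class as the toric variety of the Weyl chambers of $\Phi_J$. For a dominant weight $\lambda$ with line bundle $\mathcal L_\lambda$, this gives
\begin{equation}\label{eq:volume}
\int_{\Pet_J}c_1(\mathcal L_\lambda)^{|J|}=|J|!\operatorname{vol}\bigl(\operatorname{conv}W_J\lambda\bigr),
\end{equation}
where the root lattice of $\Phi_J$ has covolume one.

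\section{Matchings and Flags}\label{sec:arms}

In this section and the next, $\Delta$ is connected of rank $n\ge2$, and $X=X_M$. We describe $X$ by linear algebra.

\subsection{Arms}
Choose a node $c$ as follows: an end node in type $A$, the branch node in types $D$ and $E$, and the short root on the multiple bond in the other types. The components of $\Delta\setminus\{c\}$ are the \emph{arms}. Each arm has type $A$. We number its nodes $1,\dots,\ell$ towards $c$, and we also give $c$ the number $\ell+1$. In all cases $\langle\alpha_c,\alpha_\ell^\vee\rangle=-1$. We omit the arm from the notation.

Let $P=P_{\Delta\setminus\{c\}}$, and grade $\g$ by the coefficient of $\alpha_c$. The degree one part is a tensor product of vector representations, one for each arm. Its roots are
\begin{equation}\label{eq:degone}
\alpha_c+\sum_{\text{arms}}(\alpha_k+\dots+\alpha_\ell),\qquad 1\le k\le\ell+1,
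\end{equation}
with $k$ depending on the arm. They are all conjugate under the Weyl group of $P$.

Fix an arm, and let $\VV$ be the irreducible representation of $G$ with highest weight $\varpi_1$. The \emph{depth} of a weight $\mu$ is the height of $\varpi_1-\mu$. Under the principal $\mathfrak{sl}_2$, a highest weight vector $v_1$ generates a summand of $\VV$ with basis $v_1,v_2,\dots$, where $v_k$ has depth $k-1$ and $ev_{k+1}=v_k$. Let $\psi$ be the $\mathfrak{sl}_2$-equivariant projection onto this summand.

For $k\le\ell+2$, the part of $\VV$ of depth $k-1$ is the line $\C v_k$, of weight $\varpi_1-\alpha_1-\dots-\alpha_{k-1}$. Put $F_j=\langle v_1,\dots,v_j\rangle$. For $j\le\ell+1$, the stabilizer of $F_j$ is $P_{\Delta\setminus\{j\}}$. A point $x=gB$ lying over $y\in G/P$ thus gives a flag
\[
0=V_0\subset V_1\subset\dots\subset V_{\ell+1}=E_y,\qquad V_j=gF_j .
\]
The space $E_y$ depends only on $y$. The fiber of $G/B$ over $y$ is the product, over all arms, of the flag manifolds of the spaces $E_y$.

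Call an index $j\le\ell$ \emph{free} if $\{j,j+1\}\in M$. Call all other indices in $[1,\ell+1]$ \emph{tight}. Two consecutive indices are never both free.

\begin{lemma}\label{lem:flags}
\begin{enumerate}
\item[(a)] An $e$-stable subspace of $E_y$ of dimension $j$ equals $F_j$. In particular, on $BwB/B$ the space $V_j$ is $e$-stable if and only if $j\notin K(w)$.
\item[(b)] We have $gB\in X$ if and only if $\Ad(g^{-1})e\in\g_{\ge-1}$ and, on every arm, $eV_j\subset V_{j+1}$ for all tight $j\le\ell$. The first condition depends only on $gP$.
\item[(c)] On $X$ we have $\dim(V_j+eV_j)\le j+1$ for every tight $j$.
\item[(d)] $X$ and $\Pet$ have the same image in $G/P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Any $j$-dimensional subspace of $E_y$ has the form $gF_j$, and $e$ lies in only one parabolic subalgebra of each type.

(b) Let $\xi=\Ad(g^{-1})e\in\g_{\ge-1}$. If $\gamma$ is the root \eqref{eq:degone}, then $\g_{-\gamma}$ kills each of $v_1,\dots,v_{\ell+1}$ except $v_k$, and it sends $v_k$ outside $F_{\ell+1}$. This is clear for $\gamma=\alpha_c$, and follows in general by conjugation. Hence $\xi F_j\subset F_{j+1}$ holds exactly when $\xi$ has no component in any $\g_{-\gamma}$ with both $j$ and $j+1$ in the support of $\gamma>0$. The positive roots of degree at most one whose support contains no edge outside $M$ are precisely those of $\I_M$.

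(c) Only $j=\ell+1$ needs proof. The degree $-1$ part of $\xi$ involves $-\alpha_c$ and at most one other root, coming from an edge of $M$ at $c$. If that edge is on the given arm, this part maps $F_{\ell+1}$ into $\C v_{\ell+2}$. Otherwise it kills $F_\ell$. In both cases it has rank at most one on $F_{\ell+1}$.

(d) Given a point of $X$ over $y$, start from $V'_{\ell+1}=E_y$. If $V'_{j+1}$ has codimension at most one in $V'_{j+1}+eV'_{j+1}$, then it contains a hyperplane $V_j'$ with $eV_j'\subset V'_{j+1}$, and $V_j'$ has the same property. By (b), the resulting flags give a point of $\Pet$ over $y$.
\end{proof}

\subsection{Removing an edge}
Let $\kappa=\{m,m+1\}\in M$ and $X'=X_{M\setminus\{\kappa\}}\subset X$. For $z\in\A^1$ and $x\in X'$, define $\Theta(z,x)$ by replacing $V_j$ with $(1+ze)V_j$ for $j\le m$ on the arm of $\kappa$. This is again a flag, because $eV_m\subset V_{m+1}$. By Lemma~\ref{lem:flags}(b) we obtain a morphism
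\[
\Theta\colon\A^1\times X'\to X,
\]
which is $S$-equivariant when $\A^1$ has weight $t$.

\begin{lemma}\label{lem:edge}
Let $N\subset X$ and $N'\subset X'$ be the unions of the cells indexed by those $w$ with $\kappa\in M(w)$. Then $N$ and $N'$ are open, and $\Theta$ restricts to an isomorphism $\A^1\times N'\to N$ that matches the cells.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:fixed} and \ref{lem:flags}(a), $N'$ is the open set where neither $V_m$ nor $V_{m+1}$ is $e$-stable. At a point of $X$ where $V_{m+1}$ is not $e$-stable, $V^-=V_{m+1}\cap e^{-1}V_{m+1}$ is a hyperplane of $V_{m+1}$ containing $V_{m-1}$. Let $\widetilde N\subset X$ be the open set where, in addition, $eV^-\not\subset V_m$.

On $N'$ we have $V^-=V_m$, and $eV_m\not\subset(1+ze)V_m$ because $V_m$ is not $e$-stable. So $\Theta(\A^1\times N')\subset\widetilde N$.

Conversely, on $\widetilde N$ the operators $1$ and $e$ induce maps of lines $V^-/V_{m-1}\to V_{m+1}/V_m$, and the second is nonzero. There is therefore a unique regular function $z$ with $(1+ze)V^-=V_m$. Applying $(1+ze)^{-1}$ to $V_1,\dots,V_m$ inverts $\Theta$, so $\A^1\times N'\cong\widetilde N$.

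The open $S$-stable set $\widetilde N$ contains the cell of each of its fixed points, and $\Theta(z,x)$ flows to the same fixed point as $x$. Thus $\widetilde N=N$, and the cells correspond.
\end{proof}

\begin{rem}\label{rem:duality}
In type $A_3$, take $M=\{\{2,3\}\}$ and $w=1432$. Then $Y_w$ is a Schubert variety, so $\sigma_w$ is the only Schubert class that pairs nontrivially with it. The class $p_w$ vanishes on $X\setminus N$, in particular at the fixed point $4312$. But $\sigma_w$ does not vanish there, since $1432<4312$. Hence $p_w$ is not a multiple of a restricted Schubert class.
\end{rem}

\section{A Moving Lemma}\label{sec:moving}

Fix a fixed point $w\in X$ with $K(w)=\Delta$. We construct two actions on $Y_w^\circ$ which together move each point in $n$ directions.

\subsection{The horizontal action}
By Lemma~\ref{lem:flags}(d), the image of $Y_w^\circ$ in $G/P$ is covered by the images of the cells $\Pet_{J'}^\circ$ with $w_{J'}P=wP$. Such an image depends only on the component $J$ of $J'$ containing $c$. This component is determined by $w$, being the support of $\varpi_c-w\varpi_c$. Hence $Y_w^\circ$ maps into
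\[
O=A_J\,y_0,\qquad y_0=wP=w_JP .
\]
Since $J$ is connected, the volume \eqref{eq:volume} is positive for $\lambda=\varpi_c$. So $\dim O=|J|$, and the unipotent group $A_J$ acts freely on $O$. The closure $\overline O\subset L_JP/P$ is the image of $\Pet_J$, so the first condition of Lemma~\ref{lem:flags}(b) holds over all of $\overline O$.

On a given arm, $J$ consists of the nodes $r+1,\dots,\ell$ for some $0\le r\le\ell$. The sum of the numbers $r$ over all arms is $n-|J|$. Let $\VV_J$ be the span of $L_JF_{\ell+1}$. The space $F_r$ is $L_J$-stable, $A_J$ acts trivially on it, and $\mathfrak n_JF_{\ell+1}\subset F_r$. Therefore
\begin{equation}\label{eq:levi}
\mathfrak n_J\VV_J\subset F_r\subset E_y\subset\VV_J\qquad(y\in\overline O).
\end{equation}
In particular $e$ acts on $\VV_J/F_r$ as $e_J$, which commutes with $A_J$.

Put $u=w_Jv_{r+1}$. Conjugation by $w_J$ turns $e_J$ into a sum of negative simple root vectors. Hence, for $0\le k\le\ell+1-r$, the vector $e_J^ku$ is a nonzero multiple of $w_Jv_{r+1+k}$. These vectors lie outside $F_r$, which is the entire part of $\VV$ of depth less than $r$. Comparing depths gives $e^ku=e_J^ku$ in this range. So $E_{y_0}$ has the basis of extremal weight vectors
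\begin{equation}\label{eq:basis}
v_1,\dots,v_r,\quad u,\ eu,\ \dots,\ e^{\ell-r}u,
\end{equation}
and $e^{\ell+1-r}u\notin E_{y_0}$.

For $a\in A_J$, consider the linear map on $E_{y_0}+eE_{y_0}$ given by $v_i\mapsto v_i$ and $e^ku\mapsto e^kau$. It agrees with $a$ modulo $F_r$, so it is injective and carries $E_{y_0}$ onto $E_{ay_0}$. It also commutes with $e$ on $E_{y_0}$. By Lemma~\ref{lem:flags}(b), these maps, taken on all arms, give an $S$-equivariant isomorphism
\[
A_J\times X_{y_0}\cong X|_O ,
\]
where $X_y$ denotes the fiber over $y$. Translation in the first factor defines an action $(a,x)\mapsto a*x$ of $A_J$ on $X|_O$, and hence on $Y_w^\circ$.

For a point $x$ over $y\in O$, let $\pi(x)$ be the collection consisting of $y$ and of the spaces $V_j+F_r$ on all arms. By construction,
\begin{equation}\label{eq:pi}
\pi(a*x)=a\,\pi(x).
\end{equation}

\subsection{The vertical action}

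\begin{lemma}\label{lem:vertical}
A contracted vector group $A_0$ of dimension $n-|J|$ acts on $Y_w$. It acts simply transitively on each fiber of $\pi|_{Y_w^\circ}$.
\end{lemma}
\begin{proof}
We construct an $r$-dimensional group for each arm, and take the product.

\emph{The flag at $w$.} Here each $V_j$ is spanned by part of the basis \eqref{eq:basis}, and no $V_j$ with $j\geq1$ is $e$-stable. Suppose that $j$ is tight and $V_j\not\subset F_r$. The last vector $e^ku$ in $V_j$ already accounts for the extra dimension of $V_j+eV_j$. So $V_j\cap F_r$ is $e$-stable.

Now let $j$ be minimal with $V_j\not\subset F_r$. If $j>1$, then $V_{j-1}=V_j\cap F_r$ is $e$-stable. Indeed, we have just shown this when $j$ is tight, and when $j-1$ is tight it follows from $eV_{j-1}\subset V_j\cap F_r$. This contradiction shows that $V_1\not\subset F_r$.

For tight $j\le\ell$, it follows that $V_{j+1}=V_j+eV_j$ arises from $V_j$ by adjoining some $e^ku$. Thus $v_i$ is adjoined in passing from $V_{m_i}$ to $V_{m_i+1}$ for some free index $m_i$. Since $m_i+1$ is tight, $m_1<\dots<m_r$. Throughout $Y_w^\circ$ we therefore have $V_j\cap F_r=F_i$, where $i$ is the number of indices $m_k<j$.

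\emph{The action.} Let $d_i\ge r$ be the greatest depth occurring in $V_{m_i+1}$ at $w$, and put
\[
\nu_i=e^{d_i-i+1}\psi .
\]
These operators have positive weight, and they commute with $e$ and with each other. Consider the closed subset of $X$ on which $F_i\subset V_{m_i+1}\subset\VV_{\text{depth}\le d_i}$ for all $i$. It contains $Y_w$, and on it $\nu_iV_{m_i+1}\subset F_i$. Let $(a_1,\dots,a_r)$ act on this subset by
\[
V_j\longmapsto\exp\Bigl(\sum_{i:\,m_i\ge j}a_i\nu_i\Bigr)V_j .
\]
The result is a flag in $E_y$. For tight $j\le\ell$, the spaces $V_j$ and $V_{j+1}$ are moved by the same operator, so the result lies in $X$. The action preserves $Y_w^\circ$, $Y_w$ and $\pi$.

We claim that $\nu_iV_{m_i}\not\subset V_{m_i}$ on $Y_w^\circ$. At $w$, the depth $d_i$ is attained by an extremal weight vector $u'\in V_{m_i}$. As $z\to\infty$, the line spanned by $\exp(ze)u'$ tends to an $e$-stable line in the closed orbit of $\PP(\VV)$, hence to $F_1$. So $\psi(u')\neq0$. For any $b\in B$, we get $\nu_i(bu')\in F_i\setminus F_{i-1}$, which proves the claim.

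\emph{Transitivity.} Let $x,x'\in Y_w^\circ$ lie over the same $y$, with $V_j+F_i=V_j'+F_i$ for all $j$. Write $m=m_i$. Then $V_j=V_j'$ for $j>m$. For $j\le m$ we have $V_j+F_{i-1}=(V_j+F_i)\cap V_m$, and likewise for $x'$. So the two flags agree modulo $F_{i-1}$ if and only if $V_m=V'_m$.

Since $m-1$ is tight or zero, both $V_m$ and $V_m'$ contain $e(V_{m-1}+F_i)$. This space has dimension $m-1$, because $V_{m-1}+F_i$ has dimension $m$ and the kernel of $e$ on $E_y$ is $F_1$. The hyperplanes of $V_{m+1}$ that contain it and avoid $v_i$ form an affine line. By the claim, the parameter $a_i$ acts nontrivially on this line, hence simply transitively.

Thus exactly one value of $a_i$ makes the flags agree modulo $F_{i-1}$. The parameters $a_k$ with $k<i$ do not change the flags modulo $F_{i-1}$. Descending induction from $i=r$ finishes the proof.
\end{proof}

\subsection{Extension across the boundary}
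The next lemma takes the place of an action of $A_J$ on $Y_w$.

\begin{lemma}\label{lem:local}
Let $y_1\in\overline O$. For $(a,y)$ in a neighborhood of $(1,y_1)$ in $A_J\times\overline O$, there is an algebraic family of isomorphisms $\phi_{a,y}\colon X_y\to X_{ay}$ that preserve the Schubert cells and satisfy $\pi\circ\phi_{a,y}=a\circ\pi$ when $y\in O$.
\end{lemma}
\begin{proof}
Work on one arm, and put $e'=\Ad(a^{-1})e$. Then $e'-e\in\mathfrak n_J$ maps $E_y$ into $F_r$ by \eqref{eq:levi}, and it vanishes on $F_r$. We solve
\begin{equation}\label{eq:theta}
(\theta e-e\theta)|_{E_y}=(e'-e)|_{E_y},\qquad\theta\in\Hom(\VV,F_r).
\end{equation}
The left side is a linear map $\Hom(\VV,F_r)\to\Hom(E_y,F_r)$. Under the trace pairing, its cokernel is dual to
\[
\{\eta\in\Hom(F_r,E_y)\mid e\eta=\eta e\}.
\]
The image of such an $\eta$ is $e$-stable of dimension at most $r$, so it lies in $F_r$ by Lemma~\ref{lem:flags}(a). It follows that the cokernel has dimension $r$ for every $y\in\overline O$. It also follows that $e'-e$ pairs to zero with every $\eta$. Hence the solutions of \eqref{eq:theta} form an affine bundle over $A_J\times\overline O$.

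Choose a local section with $\theta=0$ at $(1,y_1)$. Near this point $1+\theta$ is invertible and preserves $E_y$. As $e'\theta=e\theta$, equation \eqref{eq:theta} says that $a(1+\theta)$ commutes with $e$ on $E_y$. Let $\phi_{a,y}$ act on the flags of each arm by $a(1+\theta)$. By Lemma~\ref{lem:flags}(b) it is an isomorphism $X_y\to X_{ay}$. It agrees with $a$ modulo $F_r$, which gives the assertion about $\pi$.

Finally, $1+\theta$ is the identity on $E_y/F_r$. It commutes with $e$ on $F_r$, so it preserves $F_1,\dots,F_r$. At the base point of $G/P$, any automorphism with these properties acts on flags as an element of the radical of $P_J$: use the root subgroups of $\alpha_i+\dots+\alpha_j$ and the coweights $\varpi_i^\vee$, for $i\le r$ and $j\le\ell$. These act trivially on the flags of the other arms. Conjugating by $L_J$ gives the same conclusion at every $y\in\overline O$. The radical of $P_J$ and the element $a$ lie in $B$, so $\phi_{a,y}$ preserves Schubert cells.
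\end{proof}

For a subvariety $Z\subset Y_w\times Q$, put $Z^\circ=Z\cap(Y_w^\circ\times Q)$. Call $Z$ \emph{saturated} if $Z^\circ$ is nonempty and stable under both $A_0$ and $A_J$, acting on the first factor. For any $x\in Y_w^\circ$, the set $A_J*(A_0x)$ maps onto $O$ with fibers of dimension $n-|J|$. Thus
\begin{equation}\label{eq:dim}
\dim A_J*(A_0x)=n .
\end{equation}

\begin{prop}\label{prop:moving}
The class of an $S$-stable subvariety $Z\subset Y_w\times Q$ is a non-negative combination of classes $t^k[Z']$, where each $Z'$ is $S$-stable and is either saturated or contained in $\partial Y_w\times Q$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:graham} we may assume that $Z^\circ$ is nonempty and $A_0$-stable. Write $A_J$ as a product of $S$-stable subgroups isomorphic to $\A^1$, and treat these in turn. For one of them, let $\mathcal Z\subset\PP^1\times Y_w\times Q$ be the closure of
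\[
\mathcal Z^\circ=\{(a,\,a*x,\,q)\mid a\in\A^1,\ (x,q)\in Z^\circ\}.
\]

We claim that $[\mathcal Z_0]=[Z]$. By Lemma~\ref{lem:vertical}, $Z^\circ$ is a union of fibers of $\pi\times\mathrm{id}$. By \eqref{eq:pi} and Lemma~\ref{lem:local}, the maps $x\mapsto a*x$ and $\phi_{a,y}$ are bijections between the same fibers of $Y_w^\circ\to O$, and they have the same effect on $\pi$. So the map
\[
(a,x,q)\longmapsto(a,\phi_{a,y}(x),q)
\]
carries $\A^1\times Z^\circ$ onto $\mathcal Z^\circ$ wherever it is defined. It is an isomorphism between open subsets of $\A^1\times X|_{\overline O}\times Q$, so it also carries $\A^1\times Z$ onto $\mathcal Z$ there. As $y_1$ varies, these open subsets cover the fiber over $0$. Hence $\mathcal Z_0$ is reduced and $Z^\circ$ is dense in it. This proves the claim.

Now apply \eqref{eq:pencil}. The image of $\mathcal Z$ and the fiber $\mathcal Z_\infty$ both meet $Y_w^\circ\times Q$ in sets stable under the chosen subgroup. These sets are $A_0$-stable, because every $a*Z^\circ$ is. They remain stable under the subgroups treated earlier, because $A_J$ is commutative. All the groups are connected, so the same holds for the irreducible components. After the last subgroup, every component meeting $Y_w^\circ\times Q$ is saturated.
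\end{proof}

\section{Positivity}\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We use induction on the rank, and then on $|M|$. By Lemma~\ref{lem:strong}, we may assume that $\Delta$ is connected of rank $n\ge2$. Let $Z\subset X\times Q$ be an $S$-stable subvariety, and let $v$ be a fixed point of $X=X_M$. We must show that $\zeta_v$ is effective.

\emph{Case 1: $M(v)\ne\emptyset$.} Choose $\kappa\in M(v)$, and use Lemma~\ref{lem:edge}. The coefficient $\zeta_v$ can be computed on $N\times Q\cong\A^1\times N'\times Q$. Apply Theorem~\ref{thm:graham} to the translations of $\A^1$. The restriction of $[Z]$ becomes a non-negative combination of classes $t^k[\A^1\times Z']$ with $Z'\subset N'\times Q$. By induction on $|M|$, the closure of each $Z'$ in $X'\times Q$ has effective coefficients. Restricting its expansion to $N'\times Q$ and pulling back to $N\times Q$ shows that $\zeta_v$ is effective.

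\emph{Case 2: $M(v)=\emptyset$.} By Lemma~\ref{lem:fixed}, $p_v$ has complex degree $|K(v)|\le n$. Let $Y_w^\circ$ be the cell containing the image of the generic point of $Z$. We use a further induction on the length of $w$, for all $Q$ at once.

If $K(w)\ne\Delta$, we conclude by \S\ref{sec:levi} and the induction on the rank. Otherwise, Proposition~\ref{prop:moving} and the induction on $w$ allow us to assume that $Z$ is saturated. Let $Q'$ be the image of $Z$ in $Q$. By \eqref{eq:dim}, $\dim Z\ge\dim Q'+n$.

The class $\zeta_v$ is pushed forward from $Q'$ and has dimension $\dim Z-|K(v)|\ge\dim Q'$. It therefore vanishes unless $|K(v)|=n=\dim Z-\dim Q'$. In that case $\zeta_v=b[Q']$, where $b$ is the ordinary integral of $p_v$ over a general fiber of $Z\to Q'$. So it remains to prove that
\begin{equation}\label{eq:last}
\int_Cp_v\ge0\qquad\text{for every $n$-dimensional subvariety }C\subset Y_w .
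\end{equation}

Passing to the limit under $S$, we may assume that $C$ is $S$-stable. The ordinary and equivariant integrals then agree. Apply Proposition~\ref{prop:moving} with $Q=pt$. Terms of dimension greater than $n$ pair to zero with $p_v$, and boundary terms pair non-negatively by induction. So we may assume that $C$ is saturated. It contains $w$, so by \eqref{eq:dim} it is the closure of $A_J*(A_0w)$.

If $M(w)=\emptyset$, then $\dim Y_w=n$ and $C=Y_w$, and the integral is $0$ or $1$.

Otherwise choose $\kappa\in M(w)$, and let $X'$, $N$, $\Theta$ be as in Lemma~\ref{lem:edge}. Then $w\in X'$. The formulae for the two actions in Section~\ref{sec:moving} depend only on $w$, so they also preserve the cell of $w$ in $X'$. Hence $C\subset X'$. Apply \eqref{eq:pencil} to the closure of $\{(z,\Theta(z,x))\mid z\in\A^1,\ x\in C\}$. This gives
\[
\int_Cp_v=\int_{C_\infty}p_v
\]
for an effective $S$-stable cycle $C_\infty$ on $Y_w$. As $z$ is a regular function on $N$, the cycle $C_\infty$ avoids $N$. It therefore lies in $\partial Y_w$, and \eqref{eq:last} follows by induction.
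\end{proof}

\section{The Classification}\label{sec:class}

\subsection{A numerical obstruction}
Let $\Delta\subset\I$ and $X=X(\I)$. Then $X=Y_{w_0}$, and $X$ is the zero scheme, of the expected codimension, of the section of $G\times^B(\g/H)$ defined by $e$ \cite[\S\S2--3]{AFZ}. This section has weight $t$. Setting $t=1$, we obtain
\begin{equation}\label{eq:mult}
\varepsilon_w(X)=\prod_{\gamma\in\Phi^+\setminus\I}(\gamma(x_w)-1)\Big/\prod_{\gamma\in\Phi^+}\gamma(x_w).
\end{equation}
Call a fixed point $a\ne w_0$ of $X$ \emph{exposed} if $Y_a$ and $X$ are the only cell closures containing it. Put
\[
R(a)=\prod_{\gamma\in\Phi^+\setminus\I}\frac{|\gamma(x_a)-1|}{\hgt(\gamma)-1}>0 .
\]

\begin{lemma}\label{lem:ratio}
If $X$ is positive and $a$ is exposed, then $R(a)\ge1$.
\end{lemma}
\begin{proof}
Localize the equations $\int_{Y_v}p_a=\delta_{a,v}$ and use induction on $v$. This shows that $p_a(a)>0$, and that $p_a(v)=0$ for $v\ne a,w_0$. Also $p_a(w_0)=c_{a,w_0}^{w_0}\ge0$. By \eqref{eq:mult}, $\varepsilon_{w_0}(X)>0$ and $|\varepsilon_a(X)|=R(a)\,\varepsilon_{w_0}(X)$. So $\int_Xp_a=0$ gives $p_a(w_0)=R(a)\,p_a(a)$, and
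\[
c_{a,a}^{w_0}=\int_Xp_a^2=\varepsilon_{w_0}(X)\,p_a(a)^2\,R(a)\,(R(a)-1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reflect}
Suppose that $X$ is positive, and that $s_i\alpha_j\in\I$ for all $j\ne i$. Then $\Phi^+\setminus\I$ is stable under $s_i$.
\end{lemma}
\begin{proof}
The point $a=w_0s_i$ lies in $X$, and it is exposed because only $w_0$ lies above it. We have $\gamma(x_a)=\hgt(s_i\gamma)\ge2$ for $\gamma\in\Phi^+\setminus\I$. The set $\Phi^+\setminus\I$ meets each $\alpha_i$-string in an upper segment, and $s_i$ reverses the string. The contribution of this segment to $R(a)$ is therefore at most $1$, with equality only if the segment is empty or is the whole string. Now apply Lemma~\ref{lem:ratio}.
\end{proof}

In Appendix~\ref{app:table} we check that the points in Table~\ref{table} are exposed. Each has $R(a)<1$, so none of these ten varieties is positive.

\begin{table}[ht]
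\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|c|}\hline
&$\Phi$&$\I$&$x_a$&$R(a)$\\\hline
1&$G_2$&$\Phi^+\setminus\{3\alpha_1+\alpha_2,\,3\alpha_1+2\alpha_2\}$&$s_1s_2\rho^\vee$&$6/12$\\
2&$C_3$&$\Phi^+\setminus\{2\epsilon_1,\,\epsilon_1+\epsilon_2,\,2\epsilon_2\}$&$\frac12(5,-1,3)$&$8/24$\\\hline
3&$B_3$&$\{\alpha_1\}\cup\Phi^+_{\{2,3\}}$&$(2,1,3)$&$16/24$\\
4&$C_3$&$\{\alpha_1\}\cup\Phi^+_{\{2,3\}}$&$\frac12(3,1,5)$&$12/24$\\
5&$A_4$&$\{\alpha_1\}\cup\Phi^+_{\{2,3,4\}}$&$(1,0,2,-1,-2)$&$4/6$\\
6&$D_4$&$\{\alpha_1\}\cup\Phi^+_{\{2,3,4\}}$&$(2,1,3,0)$&$16/48$\\
7&$B_4$&$\{\alpha_1\}\cup\Phi^+_{\{2,3,4\}}$&$(3,2,4,1)$&$288/720$\\
8&$C_4$&$\{\alpha_1\}\cup\Phi^+_{\{2,3,4\}}$&$\frac12(5,3,7,1)$&$240/720$\\\hline
9&$B_3$&$\Phi^+_{\{1,2\}}\cup\{\epsilon_1,\epsilon_2,\epsilon_3\}$&$(2,1,-3)$&$12/24$\\
10&$B_4$&$\Phi^+_{\{1,2,3\}}\cup\{\epsilon_4\}$&$(3,2,-4,1)$&$5760/17280$\\\hline
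\end{tabular}
\medskip
\caption{Exposed points with $R(a)<1$. Nodes are numbered as in Bourbaki.}\label{table}
\end{table}

\subsection{Reduction to small rank}
We say that an ideal is \emph{full} if it contains all positive roots.

\begin{prop}\label{prop:class}
Let $\Phi$ be irreducible and $\Delta\subset\I$. If $X(\I)$ is positive, then $\I$ is full, a matching ideal, or $\mathcal C_n$.
\end{prop}
\begin{proof}
Assume first that no restriction $\I_J$ equals $\mathcal C_4$. We show that $\I$ is full or a matching ideal. Take a counterexample of minimal rank $n$. By \S\ref{sec:levi}, $\I_J$ is full or a matching ideal for every connected $J\subsetneq\Delta$.

\emph{Rank $2$.} Here $\Phi=G_2$ and $|\I|$ is $4$ or $5$. The first case is row~1. The second contradicts Lemma~\ref{lem:reflect} for the long simple root.

\emph{Rank $3$.} If a root of height two is missing from $\I$, we are in row 3 or 4. Suppose that both are present. In type $A_3$, Lemma~\ref{lem:reflect} for $s_1$ forces $\I$ to be full. In type $B_3$ the lemma applies to $s_1$ and $s_2$, and leaves only row~9. In type $C_3$ it applies to $s_1$ and $s_3$, and leaves only row~2.

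\emph{Rank $n\ge4$.} The ideal $\I$ contains either a root of height three or two roots of height two whose supports meet. So its restriction to some connected $J_0$ with $|J_0|\le3$ is not a matching ideal, and is therefore full. Let $J\supset J_0$ be a maximal connected set with $\I_J$ full, and let $j\notin J$ be adjacent to $i\in J$. The restriction to $J\cup\{j\}$ is neither full nor a matching ideal, so $J\cup\{j\}=\Delta$.

Suppose $\alpha_i+\alpha_j\in\I$. Then $\I$ contains all roots of height two, so all its connected restrictions of rank three are full. Lemma~\ref{lem:reflect} then applies to every simple reflection. So $\Phi^+\setminus\I$ is $W$-stable, hence empty, a contradiction.

Thus $\I=\Phi_J^+\cup\{\alpha_j\}$. If $J'\subsetneq J$ is connected and contains $i$, the restriction to $J'\cup\{j\}$ is not full. It is then a matching ideal, so $J'$ has type $A_1$ or $A_2$. It follows that $n=4$ and that the edges of $J$ at $i$ are simple. Up to diagram automorphisms, this leaves rows 5--8, row 10, and $\mathcal C_4$. All of these are excluded.

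Finally, suppose that some $\I_J$ equals $\mathcal C_4$. Then $\Phi=C_n$ and $\alpha_{n-1}+\alpha_n\notin\I$. The restriction of $\I$ to the subdiagram $A_{n-1}$ is not a matching ideal, so it is full by the first part. Hence $\I=\mathcal C_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:pos} and Lemma~\ref{lem:strong} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Proposition~\ref{prop:class} gives (iv)$\Rightarrow$(i) for $\I\ne\mathcal C_n$. By Appendix~\ref{app:C}, condition (iii) fails for $\mathcal C_4$. By \S\ref{sec:levi} it then fails for every $\mathcal C_n$.
\end{proof}

\appendix
\section{Exposed Points}\label{app:table}

In each row of Table~\ref{table} we have $\Gamma_a\subset\I$. The positive roots that are negative on $x_a$ form a list $\gamma_1,\dots,\gamma_d$ with $\gamma_k(x_a)=-k$. For $k<d$, the root $\gamma_k$ is not in $\I$, and $\gamma_k-\gamma_{k+1}$ is a root. The lists are as follows.
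\begin{itemize}
\item In rows 1--8 we have $x_a=s_js_i\rho^\vee$, and the list is $s_j\alpha_i,\ \alpha_j$. Here $(i,j)=(2,1)$ in row 1, $(3,2)$ in row 2, and $(1,2)$ in rows 3--8.
\item In row 9 the list is $\epsilon_1+\epsilon_3,\ \epsilon_2+\epsilon_3,\ \epsilon_3$.
\item In row 10 it is $\epsilon_1+\epsilon_3,\ \epsilon_2+\epsilon_3,\ \epsilon_3+\epsilon_4,\ \epsilon_3,\ \epsilon_3-\epsilon_4$.
\end{itemize}

Let $\Sigma=X\cap B^-aB/B$. Its tangent space at $a$ is an $S$-stable subspace of $\bigoplus_k\g_{-a\gamma_k}$, and each of its vectors $\xi$ satisfies $[e,\xi]\in\Ad(a)H$. The root $a(\gamma_{k+1}-\gamma_k)$ has height one. So for $0\ne\xi\in\g_{-a\gamma_{k+1}}$, the bracket $[e,\xi]$ has a nonzero component in $\g_{-a\gamma_k}$, which is not in $\Ad(a)H$. The tangent space thus lies in $\g_{-a\gamma_1}$. Since $\Sigma$ contracts to $a$ as $s\to\infty$, it is either $\{a\}$ or an affine line with this tangent direction.

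Let $Y\subset X$ be an $S$-stable subvariety that contains $a$ and does not lie in $\overline{BaB/B}$. Take $S$-weight coordinates $(\xi_+,\xi_-)$ on the standard affine chart of $G/B$ at $a$, grouped by the sign of the weight. Choose points of $Y$ tending to $a$ with $\xi_-\ne0$, and move them by $S$ so that $|\xi_-|=1$. This only decreases $|\xi_+|$, so a subsequence converges to a point of $\Sigma\setminus\{a\}$. Hence $\Sigma$ is a line contained in $Y$.

Let $b>a$ be the other fixed point of $\overline\Sigma$. We have shown that $b\in Y$ for every such $Y$, in particular for every $Y_v\ni a$ with $v\neq a$. It suffices to prove that $b=w_0$.

In rows 1--8, the elements above $a=w_0s_is_j$ are $w_0s_i$, $w_0s_j$ and $w_0$. The point $w_0s_j$ is not in $X$, since $s_j\alpha_i\notin\I$. As $\gamma_1$ involves $\alpha_i$, the curve $\overline\Sigma$ is not contracted in $G/P_{\Delta\setminus\{i\}}$, so $a$ and $b$ have different images there. This excludes $w_0s_i$.

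In rows 9 and 10, the same argument with $i=1$ shows that the first coordinate of $x_b$ exceeds that of $x_a$. So it equals $n$. Moreover $a\in X_M\subset X$, where $M=\{\{2,3\}\}$. Taking $Y=X_M$ gives $b\in X_M$, and $K(b)=K(a)=\Delta$. By Lemma~\ref{lem:fixed}, the simple roots outside this edge take the value $1$ on $x_b$. Hence $x_b=(3,2,*)$ in row 9 and $x_b=(4,3,*,1)$ in row 10. In both cases $(\alpha_2+\alpha_3)(x_b)=2$. So $\Gamma_b=\Delta$ by Lemma~\ref{lem:fixed}, and $b=w_0$.

\section{A Divisor in Type \texorpdfstring{$C_4$}{C4}}\label{app:C}

We exhibit an effective $S$-stable divisor on $X=X(\mathcal C_4)$ with a negative coefficient in the basis $\{[Y_w]\}$. It is enough to work in ordinary homology.

Let $Sp_8$ act on $\C[z]/(z^8)$, where the symplectic form is the coefficient of $z^7$ in $f(z)g(-z)$. Then $e$ is multiplication by $z$, and
\[
A_\Delta=\{f\mid f(0)=1,\ f(z)f(-z)=1\}.
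\]
The variety $X$ consists of the isotropic flags $V_1\subset\dots\subset V_4$ with $eV_3\subset V_4$. Forgetting $V_1$ and $V_2$ makes $X$ a flag bundle over a variety $\overline X$. As in Lemma~\ref{lem:flags}(d), $\overline X$ is the image of $\Pet$.

The dense $A_\Delta$-orbit in $\overline X$ is given by $V_j=f\langle1,\dots,z^{j-1}\rangle$ for $j=3,4$. The divisors in its complement are the images $D$ and $D'$ of $\Pet_{\{2,3,4\}}$ and $\Pet_{\{1,2,3\}}$. The preimage $Y\subset X$ of $D$ is a cell closure of codimension one.

Let $\delta_j$ be the determinant of $V_j\to\C[z]/(z^j)$, a section of $\mathcal L_{\varpi_j}$. It has no zeros on the open cell, so its divisor is a combination of cell closures. Let $\mu_j$ be the coefficient of $Y$.

The section $\delta_4$ comes from $\overline X$, and $\mathcal L_{\varpi_4}$ is trivial on $D'$. The maps $\Pet\to\overline X$ and $\Pet_{\{2,3,4\}}\to D$ are birational, and the polytopes in \eqref{eq:volume} for $\lambda=\varpi_4$ are cubes. Thus $4!\cdot2^4/2=\mu_4\cdot3!\cdot2^3/2$, and $\mu_4=8$.

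To find $\mu_2$, consider two families in $\overline X$, with parameters $f\in A_\Delta$ and $\tau\in\C$:
\begin{align*}
V_3&=f\Bigl\langle\tau+z,\ (\tau+z)z,\ \tau^7\,\frac{\tau+z}{\tau-z}\Bigr\rangle,&V_4&=V_3+f\langle(\tau+z)z^2\rangle;\\
V_3&=f\langle\tau+z^7,\ z,\ z^2\rangle,&V_4&=V_3+f\langle z^3\rangle.
\end{align*}
Here $\tau^7\frac{\tau+z}{\tau-z}=\tau^7+2\tau^6z+\dots+2z^7$. For $\tau\ne0$, these are the points of the dense orbit given by $f\frac{\tau+z}{\tau-z}$ and $f(1+z^7/\tau)$. For $\tau=0$, each family sweeps out a dense subset of $D$.

Pull the flag bundle $X\to\overline X$ back to these families. The orders of $(\delta_2,\delta_4)$ along $\tau=0$ do not depend on $f$. From the displayed bases, they are $(2,7)$ for the first family and $(1,1)$ for the second.

Each family lifts to the normalization of $X$, where $\{\tau=0\}$ dominates a prime divisor over $Y$. Each pair of orders is coprime, so it is also the pair of orders along that prime divisor. In particular the two prime divisors are distinct. Now
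\[
\mu_j=\sum_{\widetilde Y}\deg(\widetilde Y/Y)\operatorname{ord}_{\widetilde Y}\delta_j,
\]
summed over the prime divisors $\widetilde Y$ above $Y$. Since $7+1=\mu_4$, there are no others, and both have degree one. Hence $\mu_2=3$.

The determinant of $e\colon V_2\to V_4/V_2$ is an $S$-semi-invariant section of $\mathcal L_{2\varpi_2-\varpi_4}$ on $X$. It is nonzero where $f=1$ and $V_2=\langle1,z^2\rangle$. Its divisor is effective and $S$-stable, and the coefficient of $[Y]$ in its class is $2\mu_2-\mu_4=-2$.

\begin{thebibliography}{HHMPT}

\bibitem[AFZ]{AFZ} H.~Abe, N.~Fujita, H.~Zeng, \emph{Geometry of regular Hessenberg varieties}, Transform. Groups \textbf{25} (2020); arXiv:1712.09269.

\bibitem[AHKZ]{AHKZ} H.~Abe, T.~Horiguchi, H.~Kuwata, H.~Zeng, \emph{Geometry of Peterson Schubert calculus in type A and left-right diagrams}, Algebr. Comb. \textbf{7} (2024), 383--412.

\bibitem[Bal]{Bal} A.~B\u{a}libanu, \emph{The Peterson variety and the wonderful compactification}, Represent. Theory \textbf{21} (2017).

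\bibitem[BH]{BH} D.~Bayegan, M.~Harada, \emph{Poset pinball, the dimension pair algorithm, and type A regular nilpotent Hessenberg varieties}, arXiv:1012.4054.

\bibitem[Bri]{Bri} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997).

\bibitem[DPS]{DPS} F.~De Mari, C.~Procesi, M.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992), 529--534.

\bibitem[Dre]{Dre} E.~Drellich, \emph{Monk's rule and Giambelli's formula for Peterson varieties of all Lie types}, J. Algebraic Combin. \textbf{41} (2015).

\bibitem[Gol]{Gol} R.~Goldin, \emph{On positivity for the Peterson variety}, arXiv:2306.14391.

\bibitem[GG]{GG} R.~Goldin, B.~Gorbutt, \emph{A positive formula for type A Peterson Schubert calculus}, arXiv:2004.05959.

\bibitem[GMS]{GMS} R.~Goldin, L.~Mihalcea, R.~Singh, \emph{Positivity of Peterson Schubert calculus}, Adv. Math. (2024); arXiv:2106.10372.

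\bibitem[GS]{GS} R.~Goldin, R.~Singh, \emph{Equivariant Chevalley, Giambelli, and Monk formulae for the Peterson variety}, arXiv:2111.15663.

\bibitem[Gra]{Gra} W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001), 599--614.

\bibitem[GJYZZ]{GJYZZ} T.~Gui, Y.~Jia, X.~Yu, Z.~Zhang, Y.~Zhu, \emph{Structure constants of Peterson Schubert calculus}, arXiv:2508.05457.

\bibitem[HHMPT]{HHMPT} M.~Harada, T.~Horiguchi, S.~Murai, M.~Precup, J.~Tymoczko, \emph{A filtration on the cohomology rings of regular nilpotent Hessenberg varieties}, arXiv:1912.12892.

\bibitem[HT]{HT} M.~Harada, J.~Tymoczko, \emph{A positive Monk formula in the $S^1$-equivariant cohomology of type A Peterson varieties}, arXiv:0908.3517.

\bibitem[Hir]{Hir} A.~Hirschowitz, \emph{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris \textbf{298} (1984).

\bibitem[Pre]{Pre} M.~Precup, \emph{Affine pavings of Hessenberg varieties for semisimple groups}, Selecta Math. \textbf{19} (2013); arXiv:1205.3976.

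\bibitem[Tym]{Tym} J.~Tymoczko, \emph{Paving Hessenberg varieties by affines}, Selecta Math. \textbf{13} (2007).

\end{thebibliography}
\end{document}
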